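\documentclass{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Dall}{D_{\mathrm{all}}}
\newcommand{\Dgen}{D_{\mathrm{gen}}}
\newcommand{\Dloc}{D_{\mathrm{loc}}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{Identification in Generalized Meta-Analysis When Studies\\ Report Only Some of Their Regression Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Published regression analyses adjust for different covariates and often report only a few of the fitted coefficients. Generalized meta-analysis recovers a maximal model from reduced models and a reference sample of covariates, but it uses complete coefficient vectors, and Kundu, Tang and Chatterjee left open how partial reports can be used. We determine, for an arbitrary collection of reported coefficients, which other coefficients are identified. For linear regression with generic covariances, in one or several populations, the answer is an explicit partition formula. Deciding identification for every covariance matrix is, by contrast, complete for the universal theory of the reals. For logistic regression we give necessary and sufficient conditions for global identification under every covariate distribution, for global identification almost everywhere, and for local identification almost everywhere. The formula and the three conditions can be evaluated in polynomial time. We also give an efficient estimator and a diagnostic test. In particular, a fully adjusted effect can be recovered from studies that are all confounded and that never report the coefficient of a confounder.
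\end{abstract}

\section{Introduction}
Regression coefficients are difficult to combine across observational studies because their meaning depends on the other covariates in the model (Becker and Wu, 2007; Fibrinogen Studies Collaboration, 2009). Building on Chatterjee et al.\ (2016), Kundu et al.\ (2019) addressed this difficulty with generalized meta-analysis (GENMETA), which links each reduced model to one maximal model through a reference sample of covariates. The method takes the entire coefficient vector of each study as input. A typical article, however, gives the coefficient of an exposure and only the names of the variables adjusted for. Kundu et al.\ pose the use of such partial information as an open question. Their asymptotic theory also assumes global identification, which they note can be hard to check.

Related methods cover several particular situations. Zhang et al.\ (2020) treat unreported coefficients as nuisance parameters, but have an internal study that identifies the maximal model by itself. Shamsi and Derkach (2025) treat a case-control intercept in the same way. Yoneoka and Henmi (2017) and Li et al.\ (2020) combine linear models through omitted-variable identities. Norton et al.\ (2026) give a closed-form linear version of GENMETA that accommodates population-specific covariances. To our knowledge, no earlier work characterizes which collections of reported coefficients carry enough information.

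In this article, we give that characterization for linear and logistic regression. Theorem~\ref{t:lin} computes the generic rank of any family of adjusted linear coefficients. Theorem~\ref{t:hard} shows that no efficiently checkable criterion can cover all covariance matrices unless $\mathrm{P}=\mathrm{NP}$. Theorem~\ref{t:log} settles the logistic case, where the question of identification under all distributions turns out to be easy to decide. Theorem~\ref{t:est} converts identification into efficient inference. Every criterion depends only on which covariates each study used and which coefficients it reported, so it can be checked before any reference data are obtained.

\section{Models and Methods}
\subsection{Model Formulation}
Let $X=(X_0,\dots,X_p)^T$ with $X_0=1$, and put $V=\{0,\dots,p\}$ and $d=p+1$. Throughout, the distribution $F$ of $X$ has bounded support and $\Sigma=\int xx^TdF$ is nonsingular. Under the maximal model, $Y$ has conditional mean $\mu(\beta^TX)$, where $\mu(z)=z$ or $\mu(z)=1/(1+e^{-z})$. A reduced model is a set $A\subseteq V$ containing $0$, fitted with the same link. Its limiting coefficient vector $\theta^A$ solves the GENMETA moment equation, which we write as
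\begin{equation}\label{e:mom}
\gamma_A(\theta^A)=m_A,\qquad \gamma_A(\theta)=\int\mu(\theta^Tx_A)x_A\,dF,\qquad m=\gamma_V(\beta).
\end{equation}
The solution exists and is unique, since it minimizes a strictly convex, coercive function. The derivative $H_A(\theta)=\int\mu'(\theta^Tx_A)x_Ax_A^TdF$ is positive definite, so $\gamma_A$ is a diffeomorphism onto an open set. Note that $\theta^V=\beta$. Vectors indexed by $A$ are padded with zeros when convenient. The outcome enters (\ref{e:mom}) only through $m$, the mean of $YX$. Within one population, our results therefore also hold for a misspecified maximal model, with $\beta$ read as the limit of its fit.

A \emph{coefficient} is a pair $e=(j,A)$ with $j\in A$, and its value is $t_e(\beta,F)=\theta^A_j$. We write $A_e=A$, $U_e=A\setminus\{j\}$ and $\theta_e=\theta^A$. The abbreviation $(j\mid S)$ denotes the coefficient of $X_j$ adjusted for the intercept and $X_S$. Reporting the outcome mean amounts to reporting $(0,\{0\})$. The gradient of $t_e$ with respect to $m$ is column $j$ of $H_A(\theta^A)^{-1}$, which we denote by $r_e$.

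Let $E$ be the set of reported coefficients and $t_E$ the vector of their values. The reference sample identifies $F$. As in GENMETA, standard errors serve only as weights. We call $e$ \emph{identified} at $(\beta,F)$ if
\[
t_E(\beta',F)=t_E(\beta,F)\quad\text{implies}\quad t_e(\beta',F)=t_e(\beta,F)
\]
for all $\beta'\in\R^d$. It is \emph{locally identified} if this holds for $\beta'$ near $\beta$.

\subsection{A Special Case Involving One Exposure}
Suppose one study reports the crude linear effect of $X_1$, and another reports its effect adjusted for $X_l$. The omitted-variable formula gives
\[
t_{(1\mid\emptyset)}-t_{(1\mid l)}=t_{(l\mid1)}\,\cov(X_1,X_l)/\var(X_1).
\]
If the covariance is nonzero, the unreported coefficient $(l\mid1)$ can be recovered, and with it $\cov(Y,X_l)$. Doing this for each $l$ recovers all slopes of the maximal model. Reports can also be redundant: $(1\mid3)$ and $(2\mid3)$ determine $(1\mid2,3)$. The next result accounts for all generic relations of both kinds.

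\subsection{Identification for Linear Regression}
In this subsection we allow $G$ populations, with a common $\beta$ and known matrices $\Sigma_1,\dots,\Sigma_G$. Each coefficient carries the label of its population. Population-specific intercepts are handled by centering and deleting the index $0$.

Call a nonempty set $I$ of coefficients \emph{mixed} if it involves more than one population. Put $U(I)=\bigcap_{e\in I}U_e$. Put $A(I)=V$ if $I$ is mixed, and $A(I)=\bigcup_{e\in I}A_e$ otherwise. Define
\begin{equation}\label{e:rho}
w(I)=|A(I)|-|U(I)|,\qquad \rho(E)=\min\sum_{i}w(I_i),
\end{equation}
where the minimum is over all partitions $\{I_i\}$ of $E$. In one population, $w(I)$ is the number of covariates used by some report minus the number adjusted for by all of them.

\begin{theorem}[Generic Identification in the Linear Model]\label{t:lin}
The linear map $\beta\mapsto t_E$ always has rank at most $\rho(E)$. For positive definite $(\Sigma_1,\dots,\Sigma_G)$ outside a proper algebraic subset, its rank equals $\rho(E)$, and:
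\begin{itemize}
\item[(a)] $\beta$ is identified if and only if $\rho(E)=d$;
\item[(b)] a coefficient $e$ is identified if and only if $\rho(E\cup\{e\})=\rho(E)$;
\item[(c)] the reports are linearly independent if and only if $|I|\le w(I)$ for all nonempty $I\subseteq E$.
\end{itemize}
\end{theorem}

For $G=1$, the vector $(r_e,\Sigma r_e)$ has $d-1$ prescribed zeros. The count in (c) is then the zero-pattern condition of the GM-MDS theorem in coding theory (Dau et al., 2014; Lovett, 2018; Yildiz and Hassibi, 2019), and (\ref{e:rho}) parallels the generic intersection formula of Brakensiek et al.\ (2022). Those results would apply if $\Sigma$ were a generic nonsymmetric matrix. Symmetry removes nearly half of the available perturbations, and our proof uses a second differentiation to compensate.

Some collections identify $\beta$ with no exceptional set at all. Recognizing them is as hard as deciding that a system of integer polynomial equations has no real solution.

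\begin{theorem}[Identification for Every Covariance Matrix]\label{t:hard}
Let $G=1$. Deciding from $E$ whether $\beta$ is identified in the linear model for every positive definite $\Sigma$ is $\forall\R$-complete. In particular, it is coNP-hard.
\end{theorem}

\subsection{Identification for Logistic Regression}
We return to one population. Let $\mathcal A$ be the set of models occurring in $E$, and let $R(A)=\{j:(j,A)\in E\}$. A \emph{matching} of a set $I$ of coefficients is an injection $\pi:I\to V$ with $\pi(e)\in A_e$. For nonempty $D\subseteq V$, put $E_D=\{e\in E:A_e\cap D\neq\emptyset\}$.

We call $D$ a \emph{stopping set} if every $A\in\mathcal A$ that meets $D$ has an unreported index in $D$, that is, $(A\setminus R(A))\cap D\ne\emptyset$. The name is borrowed from iterative decoding (Di et al., 2002). We call $D$ \emph{matchable} if $E_D$ has a matching with values in $D$. Define
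\begin{align*}
\Dall&=\text{the union of all stopping sets},\\
\Dgen&=\text{the union of all matchable stopping sets},\\
\Dloc&=\text{the indices missed by at least one maximum matching of a subset of }E.
\end{align*}
Below, ``almost every $(\beta,F)$'' refers to Lebesgue measure for $\beta$ and to an arbitrarily small random perturbation of any distribution whose support has nonempty interior. The Appendix gives the definition.

\begin{theorem}[Identification in the Logistic Model]\label{t:log}
Let $e^*=(j,B)$ be a coefficient outside $E$.
\begin{itemize}
\item[(a)] It is identified at every $(\beta,F)$ if and only if $B\cap\Dall=\emptyset$.
\item[(b)] It is identified at almost every $(\beta,F)$ if and only if $B\cap\Dgen=\emptyset$. Otherwise, identification fails on a nonempty open set of pairs $(\beta,F)$.
\item[(c)] It is locally identified at almost every $(\beta,F)$ if and only if $B\cap\Dloc=\emptyset$. Otherwise, local identification fails almost everywhere.
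\end{itemize}
In particular, $\beta$ is identified in these three senses exactly when $\Dall$, $\Dgen$ and $\Dloc$, respectively, are empty.
\end{theorem}

Parts (a) and (b) exclude a second solution anywhere in $\R^d$. Sufficiency in (a) rests on the mixed parametrization of exponential families (Barndorff-Nielsen, 1978). Sufficiency in (b) uses transversality, in the spirit of McManus (1992). Necessity rests on a construction in which the information matrices of all the reduced models, even nested ones, are approximately prescribed independently up to scale.

The same tools apply when every study has its own population.

\begin{proposition}\label{p:het}
Suppose that study $k$ has a known covariate distribution $F_k$ and its own logistic intercept $\alpha_k$, and that the slopes $b\in\R^p$ are common to all $K$ studies. Suppose study $k$ fits a model $A_k\ne V$ and reports its outcome mean and at least one slope. If at least $p+1$ slopes are reported in total, then $(\alpha,b)$ is identified at almost every $(\alpha,b,F_1,\dots,F_K)$.
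\end{proposition}

This covers case-control studies when $F_k$ is the covariate distribution of the sampled subjects. In the linear model, the reference sample is needed only through second moments. The next result shows that, for a logistic model, a method based on finitely many covariate moments can only be approximate.

\begin{proposition}\label{p:mom}
Consider one logistic population whose support has nonempty interior. Suppose $V\notin\mathcal A$, and no $\theta^A$ with $A\in\mathcal A\cup\{V\}$ has a zero entry on $A$. For each integer $q$ and all $\beta'$ sufficiently close to $\beta$, there is an $F'$ with the same moments as $F$ up to degree $q$ such that $(\beta',F')$ and $(\beta,F)$ give the same $\theta^A$ and $H_A(\theta^A)$ for all $A\in\mathcal A$.
\end{proposition}

\subsection{Algorithms for Checking Identification}\label{s:alg}
Start from $D=V$, and consider two deletion rules.
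\begin{itemize}
\item[(i)] If $A\in\mathcal A$ meets $D$ but has no unreported index in $D$, replace $D$ by $D\setminus A$.
\item[(ii)] If $I\subseteq E_D$ is minimal subject to $|I|>|A(I)\cap D|$, replace $D$ by $D\setminus A(I)$.
\end{itemize}
Repeating (i) ends at $\Dall$, and repeating both rules ends at $\Dgen$. These two sets, $\Dloc$ and $\rho(E)$ can all be computed in polynomial time by bipartite matching. Section~\ref{s:algproof} proves these claims.

\subsection{Estimation and Diagnostic Test}
Let $\hat t$ contain the published estimates from one population, where $E$ may now list a coefficient more than once. Let $F_n$ be the empirical distribution of the reference sample. For a trial value of $\beta$, we solve (\ref{e:mom}) under $F_n$ and retain only the reported coordinates. This gives the estimator
\[
\hat\beta=\operatorname*{argmin}_{\beta\in\mathcal B}Q(\beta),\qquad Q(\beta)=\{\hat t-t_E(\beta,F_n)\}^T\hat C\{\hat t-t_E(\beta,F_n)\},
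\]
where $\mathcal B$ is a compact parameter set. It is a form of indirect inference (Gouri\'eroux et al., 1993), and its analysis is standard once identification is known. At the true value $\beta^*$, define
\[
J=\partial t_E/\partial\beta,\qquad \psi_e(x)=r_e^Tx\,\{\mu(\beta^{*T}x)-\mu(\theta_e^Tx)\},\qquad\Delta=\var\{\psi(X)\}.
\]
Let $\Lambda/n$ be the asymptotic covariance of $\hat t$, and put $\Omega=\Lambda+\Delta$.

\begin{theorem}[Efficient Estimation]\label{t:est}
Under Assumptions (A1)--(A3) in the Appendix,
\[
n^{1/2}(\hat\beta-\beta^*)\to N\{0,(J^T\Omega^{-1}J)^{-1}\},\qquad nQ(\hat\beta)\to\chi^2_{|E|-d}
\]
in distribution. In the model where $\hat t\sim N\{t_E(\beta,F),\Lambda/n\}$, with $\Lambda$ known and $F$ unknown, no regular estimator has smaller asymptotic covariance.
\end{theorem}

The second limit provides a diagnostic test when $|E|>d$. If each study reports one coefficient, $\Lambda$ is diagonal and valid standard errors suffice to estimate it.

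The linear formula also matters for logistic models with weak effects. At a point $\beta^\circ$ with zero slopes, $H_A=\mu'(\beta^\circ_0)\Sigma_{AA}$, so $J$ is the matrix of Theorem~\ref{t:lin}. If $\rho(E)<d$, then for every $F$ some $\delta\neq0$ satisfies $J\delta=0$. The values of $t_E$ at $\beta^\circ$ and $\beta^\circ+n^{-1/4}\delta$ then differ by $O(n^{-1/2})$, and the two normal laws for $\hat t$ are contiguous. Hence no estimator has error $o_p(n^{-1/4})$ uniformly near $\beta^\circ$, even when $F$ is known.

\section{Examples}
The outcome mean is reported in each example.

\begin{example}[Only the exposure is reported]
Let $p=5$, with reports $(1\mid\emptyset),(1\mid2),\dots,(1\mid5)$. Then $\rho(E)=6=d$, so the linear model is generically identified. For the logistic model, $\Dloc=\emptyset$ but $\Dgen=\{2,3,4,5\}$. Identification holds locally almost everywhere, yet fails globally on an open set.

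Now add $(1\mid2,3)$ and $(1\mid4,5)$. Rule (ii) gives $\Dgen=\emptyset$. The whole logistic model is then identified almost everywhere, although no study adjusts for more than two of the four confounders. If, instead, the four original adjusted studies also report their confounder's coefficient, then $\Dall=\emptyset$ and there are no exceptional distributions.
\end{example}

\begin{example}[Information from non-collapsibility]
Let $p=4$, with reports $(1\mid3)$, $(2\mid3)$, $(1\mid2,3)$ and $(4\mid\emptyset)$. There are five reports for five parameters, and every covariate occurs. However, the first three have $w=2$, so $\rho(E)=4$ and the linear model is never identified. The logistic model has $\Dloc=\emptyset$. It is locally identified almost everywhere, but the information degenerates as the slopes approach zero.
\end{example}

\begin{example}[A cycle]
Let $p\ge3$, with reports $(1\mid2),(2\mid3),\dots,(p\mid1)$, the cyclic pattern of Studen\'y (1992). If these linear coefficients vanish, then $\operatorname{corr}(Y,X_j)=\operatorname{corr}(X_j,X_{j+1})\operatorname{corr}(Y,X_{j+1})$ around the cycle, which forces all slopes to vanish. The linear model is thus identified for every $\Sigma$. For the logistic model, $\Dgen=\{1,\dots,p\}$, and identification fails on an open set.
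\end{example}

\section{Discussion}
Variation in adjustment sets is usually regarded as an obstacle to meta-analysis. Given a reference sample, it is also a source of information, and the criteria above say exactly what that information determines. A consortium could use them to decide which additional coefficients to request from its members.

The results have several limits. Generic identification does not guarantee precision, and the variance in Theorem~\ref{t:est} can be large near an exceptional set. Estimates that rely on differences between studies will also be sensitive to unmodeled heterogeneity. We have not studied finite-sample performance. The almost-everywhere logistic results concern continuous covariates, whereas sufficiency in Theorem~\ref{t:log}(a) also covers discrete ones. We have not classified noncanonical links, or logistic designs intermediate between Theorem~\ref{t:log} and Proposition~\ref{p:het}.

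\section*{Appendix}
\subsection*{The Meaning of Almost Every Distribution}
Fix any $F_0$ whose support is bounded and has nonempty interior in $\R^p$. List all monomials in $x_1,\dots,x_p$, including the constant. Multiply them by any positive numbers such that the resulting functions satisfy $\sum_i\sup|\varphi_i|<1/2$ on the support. Let the $\xi_i$ be independent and uniform on $[-1,1]$, and put
\[
dF_\xi\propto\Big(1+\sum_i\xi_i\varphi_i\Big)dF_0.
\]
A property holds at almost every $(\beta,F)$ if, for every such $F_0$ and scaling, it holds for almost all $(\beta,\xi)$. Different populations are perturbed independently. Open sets refer to total variation distance among distributions supported in a fixed, sufficiently large ball.

\subsection*{Assumptions of Theorem~\ref{t:est}}
(A1): The reference sample consists of $n$ independent draws from $F$ and is independent of $\hat t$. Also, $n^{1/2}\{\hat t-t_E(\beta^*,F)\}\to N(0,\Lambda)$ with $\Lambda$ positive definite.

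\noindent(A2): $\beta^*$ is interior to $\mathcal B$, and $\hat C\to\Omega^{-1}$ in probability.

\noindent(A3): $\beta$ is identified at $(\beta^*,F)$, and $J$ has rank $d$.

\smallskip
The proofs below show that (A3) holds generically in the linear model if $\rho(E)=d$. In the logistic model, it holds almost everywhere if $\Dgen=\emptyset$, and everywhere if $\Dall=\emptyset$.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Barndorff-Nielsen, O. (1978). \emph{Information and Exponential Families in Statistical Theory}. Wiley.

Becker, B. J. and Wu, M.-J. (2007). The synthesis of regression slopes in meta-analysis. \emph{Statist. Sci.} 22, 414--429.

Boege, T. (2021). Incidence geometry in the projective plane via almost-principal minors of symmetric matrices. arXiv:2103.02589.

Brakensiek, J., Gopi, S. and Makam, V. (2022). Generic Reed--Solomon codes achieve list-decoding capacity. arXiv:2206.05256.

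Chatterjee, N., Chen, Y.-H., Maas, P. and Carroll, R. J. (2016). Constrained maximum likelihood estimation for model calibration using summary-level information from external big data sources. \emph{J. Amer. Statist. Assoc.} 111, 107--117.

Dau, S. H., Song, W. and Yuen, C. (2014). On the existence of MDS codes over small fields with constrained generator matrices. \emph{Proc. IEEE ISIT}.

Di, C., Proietti, D., Telatar, I. E., Richardson, T. J. and Urbanke, R. L. (2002). Finite-length analysis of low-density parity-check codes on the binary erasure channel. \emph{IEEE Trans. Inform. Theory} 48, 1570--1579.

Fefferman, C. (1994). Reconstructing a neural net from its output. \emph{Rev. Mat. Iberoam.} 10, 507--555.

Fibrinogen Studies Collaboration (2009). Systematically missing confounders in individual participant data meta-analysis of observational cohort studies. \emph{Statist. Med.} 28, 1218--1237.

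Gouri\'eroux, C., Monfort, A. and Renault, E. (1993). Indirect inference. \emph{J. Appl. Econometrics} 8, S85--S118.

Kundu, P., Tang, R. and Chatterjee, N. (2019). Generalized meta-analysis for multiple regression models across studies with disparate covariate information. \emph{Biometrika} 106, 567--585. arXiv:1708.03818.

Li, H., Miao, W., et al.\ (2020). Causal data fusion methods using summary-level statistics for a continuous outcome. \emph{Statist. Med.} 39, 1054--1067.

Lovett, S. (2018). MDS matrices over small fields: a proof of the GM-MDS conjecture. \emph{Proc. IEEE FOCS}.

McManus, D. A. (1992). How common is identification in parametric models? \emph{J. Econometrics} 53, 5--23.

Norton, E. L., Kraft, P., et al.\ (2026). GENMETA-Lite: a fast and flexible approach to federated learning with disparate covariate information across studies. arXiv:2611.19154.

Shamsi, F. and Derkach, A. (2025). A novel approach for data integration with multiple heterogeneous data sources. arXiv:2512.24342.

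Studen\'y, M. (1992). Conditional independence relations have no finite complete characterization. \emph{Trans. 11th Prague Conference}, vol.~B, 377--396.

van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

Yildiz, H. and Hassibi, B. (2019). Optimum linear codes with support-constrained generator matrices over small fields. \emph{IEEE Trans. Inform. Theory} 65, 7868--7875.

Yoneoka, D. and Henmi, M. (2017). Synthesis of linear regression coefficients by recovering the within-study covariance matrix from summary statistics. \emph{Res. Synth. Methods} 8, 212--219.

Zhang, H., Deng, L., Schiffman, M., Qin, J. and Yu, K. (2020). Generalized integration model for improved statistical inference by leveraging external summary data. \emph{Biometrika} 107, 689--703.
\par}

\appendix
\section{Supplementary}
Multiplying $F$ by a positive constant changes no coefficient. In the identification proofs we therefore allow $F$ to be any finite measure, and we do not normalize $F_\xi$.

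\subsection{Proof of Theorem~\ref{t:lin}}
For nonempty $I$, let $\mathcal K(I)$ be the space of $\beta$ for which $\theta^{A(I)}$ is supported on $U(I)$. Here $\theta^{A(I)}$ is computed in the common population, and equals $\beta$ if $I$ is mixed. The map $\beta\mapsto\theta^{A(I)}$ is onto $\R^{A(I)}$, so $\mathcal K(I)$ has codimension $w(I)$. The normal equations $\{\Sigma(\beta-\theta^A)\}_A=0$ show that $\beta\in\mathcal K(I)$ if and only if
\begin{equation}\label{e:K}
t_I=0,\ \text{ the $\theta_e$ $(e\in I)$ coincide, and they equal $\beta$ if $I$ is mixed.}
\end{equation}
Thus $t_I$ has rank at most $w(I)$, and $t_E$ has rank at most $\rho(E)$.

The linear forms $t_e$ depend rationally on the matrices $\Sigma_g$. Let $\mathcal G$ be the set on which every family of these forms has its maximal rank. It is open, and its complement lies in a proper algebraic set. Call $I$ a \emph{circuit} if its forms are minimally dependent on $\mathcal G$. Call $I$ \emph{full} if $\ker t_I=\mathcal K(I)$ throughout $\mathcal G$.

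\begin{lemma}\label{l:circuit}
Every circuit is full.
\end{lemma}

\begin{proof}
Let $I$ be a circuit and fix $b\in I$. No form is zero, so $|I|\ge2$. On $\mathcal G$ there is a unique relation $\sum_{e\in I}\lambda_et_e=0$ with $\lambda_b=1$, and its coefficients are smooth and nonzero. Put
\[
\mathcal M=\{(\Sigma_1,\dots,\Sigma_G,\beta)\in\mathcal G\times\R^d:t_I=0\}.
\]
This set is cut out by the equations $t_e=0$ for $e\ne b$, whose differentials are independent. It is therefore a manifold, with tangent space $\{dt_e=0:e\neq b\}$. Differentiating the relation shows that $\sum_e\lambda_e\,dt_e=0$ in every direction at each point of $\mathcal M$.

Write $\Sigma$ for the matrix of the population of $e$. Put $\varepsilon_e=\beta-\theta_e$ and $L_e=\varepsilon_e^T\Sigma\varepsilon_e$. The normal equations give $t_e=r_e^T\Sigma\beta$, $L_e=\beta^T\Sigma\varepsilon_e$, and
\begin{equation}\label{e:diff}
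dt_e=r_e^T(\Sigma\dot\beta+\dot\Sigma\varepsilon_e),\qquad dL_e=2\varepsilon_e^T\Sigma\dot\beta+\varepsilon_e^T\dot\Sigma\varepsilon_e .
\end{equation}

Fix a point of $\mathcal M$ and a population $g$, and let $I_g$ be the part of $I$ from that population. With $m=\Sigma_g\beta$ and arbitrary $z$, take $\dot\Sigma_g=zm^T+mz^T$, holding $\beta$ and the other matrices fixed. Since $r_e^Tm=0$, we get $dt_e=(r_e^Tz)L_e$ for $e\in I_g$. Hence
\begin{equation}\label{e:first}
\sum_{e\in I_g}\lambda_eL_er_e=0 .
\end{equation}
If $I$ is mixed, each $I_g$ is a proper subset of $I$, so its vectors $r_e$ are independent. Then all $L_e$ vanish, all $\theta_e$ equal $\beta$, and (\ref{e:K}) holds.

Suppose $I$ is not mixed. Up to scale, the only relation among the $r_e$ is $\sum_e\lambda_er_e=0$. By (\ref{e:first}), all the $L_e$ are equal. This holds at every point of $\mathcal M$, so their differentials agree on its tangent space.

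Choose $a\in I\setminus\{b\}$ and $z$ with $r_e^Tz=0$ for all $e\in I\setminus\{a,b\}$. Consider the direction
\[
\dot\Sigma=zz^T,\qquad\Sigma\dot\beta=-(z^T\varepsilon_a)z .
\]
By (\ref{e:diff}), $dt_e=(r_e^Tz)\,z^T(\varepsilon_e-\varepsilon_a)$, which vanishes for every $e\ne b$. The direction is therefore tangent to $\mathcal M$. For every $e\in I$, it follows that
\[
0=dL_e-dL_a=\{z^T(\varepsilon_e-\varepsilon_a)\}^2 .
\]
Thus $z^T\theta_e$ does not depend on $e$. The $r_e$ with $e\ne b$ are independent, so the permitted vectors $z$ span $\R^d$ as $a$ varies. All the $\theta_e$ coincide, and (\ref{e:K}) holds.
\end{proof}

Singletons are full. If two full sets share an element, their union is full by (\ref{e:K}); note that the union can be mixed only if one of the two sets is mixed. The maximal full subsets $I_i$ of $E$ therefore partition $E$. By Lemma~\ref{l:circuit}, each circuit lies within one of them, so their ranks add. Hence the rank of $t_E$ is $\sum_iw(I_i)\ge\rho(E)$.

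This proves the rank formula, and (a) and (b) follow. For (c), an independent set satisfies the inequalities by the upper bound, while a dependent set contains a circuit $I$ with $|I|=w(I)+1$.\qed

\subsection{Proof of Theorem~\ref{t:hard}}
Identification fails for some $\Sigma$ exactly when there are an invertible $C$, a nonzero $\beta$, and vectors $\theta_e$ supported on $U_e$ such that $\{CC^T(\beta-\theta_e)\}_{A_e}=0$ for all $e\in E$. This can be written as an existential sentence of polynomial size, which proves membership in $\forall\R$.

For hardness, we use the following result of Boege (2021). Given a list of constraints $\cov(X_j,X_k\mid X_U)=0$ or $\cov(X_j,X_k\mid X_U)\neq0$ on variables indexed by a set $O$, it is $\exists\R$-hard to decide whether a positive definite covariance matrix satisfies them. Here conditioning means linear partialling. We include the outcome mean among the reports and work with centered variables.

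\emph{Step 1: constraints involving only the outcome.} Add an outcome $Y$ and a covariate $X_{k'}$ for each $k\in O$. Impose
\[
t_{(k\mid\emptyset)}=0,\qquad t_{(k\mid k')}\ne0,\qquad t_{(j\mid k,k')}=0\quad(j\in O\setminus\{k\}).
\]
The first group makes $Y$ uncorrelated with $X_O$. For $j\in O$ and $U\subseteq O\setminus\{j\}$, we then have
\[
\cov(Y,X_j\mid X_U,X_{k'})=-\frac{\cov(Y,X_{k'})\cov(X_{k'},X_j\mid X_U)}{\var(X_{k'}\mid X_U)} .
\]
The other two groups thus say that $\cov(Y,X_{k'})\neq0$ and that the projection of $X_{k'}$ on $X_O$ is a nonzero multiple of $X_k$. Consequently $t_{(j\mid U,k')}=0$ if and only if $\cov(X_j,X_k\mid X_U)=0$. Translate each original constraint in this way.

Every solution of the original list extends to the new list: take $X_{k'}=X_k+Y+N_k$, with $Y$ and the $N_k$ fresh independent standard normal variables. The two lists are therefore satisfiable together.

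\emph{Step 2: removing the inequations.} Let $O'$ index the covariates from Step 1, and write its inequations as $t_{(k_i\mid U_i)}\neq0$ for $i=1,\dots,s$. Add covariates indexed by $z,l_1,\dots,l_s$. Let $E$ consist of the coefficients required to vanish in Step 1, together with
\[
(o\mid z)\quad(o\in O'),\qquad(l_i\mid U_i),\quad(z\mid U_i,k_i,l_i)\quad(i=1,\dots,s).
\]
We claim that $t_E=0$ has a solution with $\beta\ne0$ exactly when the list from Step 1 is satisfiable.

Suppose $t_E=0$ and some $t_{(k_i\mid U_i)}=0$. The residual of $Y$ on $X_{U_i}$ is uncorrelated with $X_{k_i}$ and $X_{l_i}$, and hence also with $X_z$. The residual of $Y$ on $X_z$ is uncorrelated with $X_{O'}$. Thus the fit on $U_i\cup\{z\}$ equals both the fit on $U_i$ and the fit on $\{z\}$, and so is zero. It follows that $Y$ is uncorrelated with $X_z$ and $X_{O'}$, and then with every $X_{l_h}$. Hence $\beta=0$. A solution with $\beta\neq0$ therefore satisfies all the inequations.

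Conversely, take a solution of Step 1, adding independent noise to $Y$ if needed to make the joint covariance nonsingular. Let $Z_0,\dots,Z_s$ be fresh independent standard normal variables, and put
\[
Y^*=Y+\sum_{h=0}^sZ_h,\qquad X_z=Y,\qquad Y_i=Y^*-Z_i,\qquad X_{l_i}=X_{k_i}-c_iY_i,
\]
where $c_i=\cov(Y,X_{k_i}\mid X_{U_i})/\var(Y_i\mid X_{U_i})\ne0$. The enlarged set of covariates is linearly independent.

Use $Y^*$ as the outcome. The old coefficients are unchanged, and the choice of $c_i$ makes $(l_i\mid U_i)$ vanish. The residual on $X_z$ is $\sum_hZ_h$, so each $(o\mid z)$ vanishes. The residual on $(X_{U_i},X_{k_i},X_{l_i})$ is $Z_i$, so $(z\mid U_i,k_i,l_i)$ vanishes. Finally, $\cov(Y^*,X_z)>0$, so $\beta\ne0$.\qed

\subsection{Two Lemmas for the Logistic Model}
The first lemma uses the complex poles of $\mu$, an idea familiar from the identification of neural networks (Fefferman, 1994).

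\begin{lemma}\label{l:pole}
Let $a_1,\dots,a_s\in\R^d$ have nonzero slope parts, with $a_i\ne\pm a_l$ for $i\neq l$. If polynomials $P_i,Q_i$ in $x_1,\dots,x_p$ satisfy
\[
P_0+\sum_{i=1}^s\{P_i\,\mu(a_i^Tx)+Q_i\,\mu'(a_i^Tx)\}=0
\]
on a nonempty open subset of $\R^p$, then they are all zero.
\end{lemma}

\begin{proof}
The identity extends meromorphically to $\mathbb C^p$. Discard the indices with $P_i=Q_i=0$. If any remain, choose one with $\|a_i\|$ maximal. The poles of $\mu(a_i^Tx)$ are the parallel hyperplanes $a_i^Tx=k\pi\sqrt{-1}$ with $k$ odd. Such a hyperplane is a pole of another term only if $a_l=ca_i$ and $ck$ is an odd integer. In that case $0<|c|<1$, so no hyperplane with $k$ a sufficiently large prime is shared.

The double poles force $Q_i$ to vanish on infinitely many parallel hyperplanes, so $Q_i=0$. The simple poles then force $P_i=0$, a contradiction. Hence only $P_0$ remains, and it too vanishes.
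\end{proof}

Suppose the support of $F$ has nonempty interior, and let $h_1,\dots,h_N$ be linearly independent real-analytic functions on $\R^p$. Then
\begin{equation}\label{e:onto}
f\mapsto\Big(\int h_lf\,dF\Big)_{l\le N}\quad\text{maps the polynomials onto }\R^N .
\end{equation}
Otherwise some nonzero combination of the $h_l$ would be orthogonal to all polynomials. It would vanish on the support by the Weierstrass theorem, and then everywhere by analyticity.

Together with Lemma~\ref{l:pole}, this gives the following \emph{perturbation principle}. Take finitely many vectors $a_i$ as in that lemma, with $a_i$ supported on a model $A_i$. Adding $f\,dF$ to $dF$, for a small polynomial $f$, can produce any sufficiently small symmetric changes in the matrices $H_{A_i}(a_i)$ while fixing the total mass and every $\gamma_{A_i}(a_i)$. Fixing the mass also fixes $\gamma_{\{0\}}$.

\begin{lemma}\label{l:match}
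If $\pi$ is a matching of $I$, the minor of $(r_e^T)_{e\in I}$ on the columns $\pi(I)$ is a nonzero polynomial in the entries of the symmetric matrices $H_A^{-1}$.
\end{lemma}

\begin{proof}
For each model $A$, let $R$ be the set of indices $j$ with $(j,A)\in I$, and let $R'$ be the image of these coefficients under $\pi$. The two sets have equal size, so some involution of $A$ maps $R$ onto $R'$. Its permutation matrix is symmetric. Substituting these matrices for the $H_A^{-1}$ makes the minor $\pm1$.
\end{proof}

The scalar $H_{\{0\}}^{-1}$ can only multiply one row, so it may be held fixed when this lemma is used.

\subsection{Proof of Theorem~\ref{t:log}}
Primes denote quantities computed from a second parameter $\beta'$ under the same $F$.

\emph{Step 1: sufficiency in (a).} Suppose $\beta'\ne\beta$ gives the same reports, and let $D$ be the support of $m'-m$. If $A\in\mathcal A$ meets $D$, strict convexity gives
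\[
0<(\theta'^A-\theta^A)^T(m'-m)_A=\sum_{i\in(A\setminus R(A))\cap D}(\theta'^A_i-\theta^A_i)(m'_i-m_i).
\]
Hence $D$ is a stopping set. If $B$ misses $D$, then $m'_B=m_B$ and $\theta'^B=\theta^B$.

Likewise, suppose $v\neq0$ and $r_e^Tv=0$ for all $e\in E$. Since $v_A^TH_A^{-1}v_A>0$ whenever $v_A\ne0$, the support of $v$ is a stopping set. Thus $J$ has rank $d$ everywhere when $\Dall=\emptyset$.

\emph{Step 2: sufficiency in (b).} We show that, almost everywhere, every set $D$ arising in Step 1 is matchable. For each $\xi$, the map $\beta\mapsto m$ is a diffeomorphism, so we may work with null sets in $(m,\xi)$. Discard the null set on which some $\theta^A$ has a zero entry on $A$.

Suppose $D$ is not matchable. By Hall's theorem, some $I\subseteq E_D$ satisfies $|I|>|D_1|$, where $D_1=D\cap A(I)$. Regard the reports as functions of $(m,\xi)$. Then $u=(m'-m)_{D_1}$ solves the $|I|$ equations
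\begin{equation}\label{e:coll}
t_I(m+u,\xi)-t_I(m,\xi)=0 .
\end{equation}
We claim that their derivative in $\xi$ has rank $|I|$.

Take a nonzero $\lambda\in\R^I$ and arrange its entries into vectors $\lambda_A\in\R^A$. By (\ref{e:mom}), the corresponding combination of (\ref{e:coll}) has derivative $\int h\varphi_i\,dF_0$ with respect to $\xi_i$, where
\[
h(x)=\sum_A\Big\{\lambda_A^TH_A(\theta^A)^{-1}x_A\;\mu(x_A^T\theta^A)-\lambda_A^TH_A(\theta'^A)^{-1}x_A\;\mu(x_A^T\theta'^A)\Big\}.
\]
Choose $A$ maximal under inclusion among the models with $\lambda_A\ne0$. It meets $D$ and has both reported and unreported indices, so $A\ne\{0\}$. The support of $\theta^A$ is exactly $A$, so $\theta^A$ differs from $\pm\theta^C$ and $\pm\theta'^C$ for every other model $C$ with $\lambda_C\neq0$. It differs from $\theta'^A$ because $m_A\ne m'_A$. It differs from $-\theta'^A$ because $\theta^A$ and $\theta'^A$ share a nonzero reported entry.

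Group the terms of $h$ using $\mu(-z)=1-\mu(z)$, and absorb terms with zero slopes into a polynomial. The multiplier of $\mu(x_A^T\theta^A)$ remains nonzero. By Lemma~\ref{l:pole}, $h\not\equiv0$, so some $\int h\varphi_i\,dF_0$ is nonzero. This proves the claim.

There is thus a set $S$ of $|I|$ coordinates of $\xi$ in which the derivative of (\ref{e:coll}) is nonsingular. Let $Z_{I,D_1,S}$ be the set of all solutions $(m,\xi,u)$ with this property. Fix $m$ and the coordinates of $\xi$ outside $S$. By the implicit function theorem, the resulting section lies in a manifold of dimension $|D_1|<|S|$, so its projection on $\xi_S$ is null.

The set $Z_{I,D_1,S}$ is locally closed in a $\sigma$-compact metric space, so its projection on $(m,\xi)$ is measurable. That projection is null by Fubini's theorem. There are only countably many triples $(I,D_1,S)$, which completes the step.

\emph{Step 3: prescribing the information matrices.} Put $\mathcal A^+=\mathcal A\cup\{B,V\}$, and let $\beta=\mathbf1$ be the vector of ones. Given positive definite matrices $M_A$ for $A\in\mathcal A^+$, we construct measures $F^\epsilon$ such that, as $\epsilon\to0$,
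\begin{equation}\label{e:univ}
\theta^A\to\mathbf1_A,\qquad\epsilon^{-|A|}H_A(\theta^A)\to M_A\qquad(A\in\mathcal A^+).
\end{equation}
The measures will depend weakly continuously on the $M_A$. Their supports will be uniformly bounded for fixed $\epsilon$, and the limits will be uniform, when the $M_A$ range over compact sets.

Let $\nu_A$ be a multiple of the law of $(1,a+W^{1/2}Z)$, where $Z$ is uniform on a centered cube and has identity covariance. Choose the multiple, $a$ and $W$ so that $\int x_Ax_A^Td\nu_A=M_A$. Put $dG_A=d\nu_A/\mu'(\mathbf1^Tx_A)$.

Extend $G_A$ to a measure $Q_A$ on all covariates as follows. Given $x_A$, all other coordinates equal $1/\epsilon$ with probability $\mu(\mathbf1^Tx_A)$, and otherwise they all equal $-1/\epsilon$. In particular, $Q_V=G_V$. Define
\[
F^\epsilon=\sum_{A\in\mathcal A^+}\epsilon^{|A|}Q_A .
\]
Its support is bounded and has nonempty interior.

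For $C\in\mathcal A^+$ and $\theta\in[1/2,3/2]^C$, consider the scaled score
\[
\epsilon^{-|C|}\int\{\mu(\theta^Tx_C)-\mu(\mathbf1^Tx)\}x_C\,dF^\epsilon
\]
together with its derivative in $\theta$. The components $Q_A$ contribute in three ways.
\begin{itemize}
\item If $C\not\subseteq A$, the two linear predictors have the same sign and absolute value at least $1/(2\epsilon)-O(1)$. The contribution is $O(\epsilon^{-d-2}e^{-1/(2\epsilon)})$.
\item If $C\subsetneq A$, then $x_C$ is bounded and the contribution is $O(\epsilon)$.
\item If $A=C$, the contribution is $\int\{\mu(\theta^Tx_C)-\mu(\mathbf1^Tx_C)\}x_C\,dG_C+o(1)$.
\end{itemize}
The limiting score is the gradient of a strongly convex function on the box. It vanishes at $\mathbf1_C$, where its derivative is $M_C$. This proves (\ref{e:univ}).

\emph{Step 4: necessity in (a).} Let $D$ be a stopping set that meets $B$, and let $v$ be its indicator vector. Let $s$ range over the cube $[-\kappa,\kappa]^{E_D}$, where $\kappa=1/(2d)$. For $A\in\mathcal A^+$ meeting $D$, define $\eta_A(s)\in\R^A$ to have entry $s_{(i,A)}$ at $i\in R(A)$ and entry $1$ elsewhere.

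The stopping property gives $\eta_A^Tv_A\ge1/2$. This also holds for $A\notin\mathcal A$, where $R(A)$ is empty. Hence
\[
M_A(s)=\mathrm{Id}-\frac{\eta_A\eta_A^T}{\eta_A^T\eta_A}+\frac{v_Av_A^T}{\eta_A^Tv_A}
\]
is positive definite and satisfies $M_A^{-1}v_A=\eta_A$. For the models that miss $D$, put $M_A=\mathrm{Id}$.

Apply Step 3 to these matrices. For fixed $\epsilon$ and small $\tau>0$, the vector $\beta'=\gamma_V^{-1}(m+\tau v)$ exists for all $s$, by compactness. Put
\[
\Phi_A(s)=\epsilon^{|A|}\tau^{-1}(\theta'^A-\theta^A).
\]
This is continuous in $s$, and it converges uniformly to $\epsilon^{|A|}H_A(\theta^A)^{-1}v_A$ as $\tau\to0$. Choose first $\epsilon$ and then $\tau$ so small that $\|\Phi_A(s)-\eta_A(s)\|_\infty<\kappa$ for all $s$ and all $A$ meeting $D$. We may also require that all entries of $\theta^A$ and $\theta'^A$ on $A$ be positive, for every $A\in\mathcal A^+$.

The map $s\mapsto s-(\Phi_A(s)_i)_{(i,A)\in E_D}$ sends the cube into itself. By Brouwer's theorem it has a fixed point. At that point, $\beta$ and $\beta'$ give the same reports in $E_D$. They give the same remaining reports because those models miss $D$. However, $j\notin R(B)$, so $\Phi_B(s)_j>1-\kappa>0$. Hence $e^*$ is not identified.

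\emph{Step 5: necessity in (b).} Suppose that $D$ in Step 4 is also matchable. Consider the vectors $\theta^A$ for $A\in\mathcal A^+$, and $\theta'^A$ for those $A$ that meet $D$, omitting $A=\{0\}$. They are nonnegative and distinct, so the perturbation principle applies to them.

We can therefore perturb $F$ so that all coefficients of the models in $\mathcal A^+$ are preserved at both $\beta$ and $\beta'$, while the matrices $H_A(\theta'^A)$ vary freely over a neighborhood. By Lemma~\ref{l:match}, we can arrange that the derivative of $t_{E_D}$ with respect to $m'_D$ is onto.

By the implicit function theorem, every nearby pair $(\tilde\beta,\tilde F)$ has a solution $u\in\R^D$ of $t_{E_D}(\tilde m+u)=t_{E_D}(\tilde m)$ close to $\tau v$. The other reports agree automatically, and the two values of $t_{e^*}$ still differ by continuity. Identification thus fails on an open set. With $F_0$ taken to be the perturbed measure, this set has positive measure in $(\beta,\xi)$.

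\emph{Step 6: proof of (c).} Each $r_e$ is supported on $A_e$. Expanding determinants shows that the rank of any family of these vectors is at most the size of its maximum matching.

Conversely, fix a family with a matching and a point $\xi$ with all $|\xi_i|<1$. Choose $\beta$ so that each $\theta^A$ has support exactly $A$. By the perturbation principle, applied with increments $f\,dF_0$, and by Lemma~\ref{l:match}, changing finitely many $\xi_i$ makes the matching minor nonzero. Thus, for some $q$, this minor is a nonzero analytic function of $(\beta,\xi_1,\dots,\xi_q)$ when the other coordinates are fixed. Its zero set is null. Fubini's theorem and a union over $q$ show that the minor is nonzero almost everywhere.

At almost every point, the ranks for $E$ and $E\cup\{e^*\}$ therefore equal their maximum matching sizes, and are locally constant in $\beta$. If the ranks agree, the constant rank theorem shows that $t_{e^*}$ is locally constant on the level set of $t_E$. If they differ, $t_{e^*}$ has a nonzero derivative along that level set. Finally, adding $e^*$ increases the matching size exactly when some maximum matching for $E$ misses an index of $B$.\qed

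\subsection{Proofs of Propositions~\ref{p:het} and~\ref{p:mom}}
\begin{proof}[Proof of Proposition~\ref{p:het}]
Discard the null set on which an entry of $b$ or a reported slope is zero. A second solution $(\alpha',b')$ must have $b'\neq b$, since each outcome mean is strictly increasing in its intercept. With $N$ reported slopes, it satisfies $K+N$ equations in $K+p$ unknowns.

Fix a study and write $\beta=(\alpha_k,b)$. Combine its equations using a multiplier $c$ for $m'_0-m_0$ and a vector $\lambda$, with $\lambda_0=0$, for the slopes. At fixed $\beta$ and $\beta'$, the derivative in the perturbation of $F_k$ is represented by
\[
h=(\ell'+c)\mu(x^T\beta')-\ell'\mu(x^T\theta')-(\ell+c)\mu(x^T\beta)+\ell\mu(x^T\theta),
\]
where $\ell=\lambda^TH_{A_k}(\theta)^{-1}x_{A_k}$ and $\ell'=\lambda^TH_{A_k}(\theta')^{-1}x_{A_k}$.

Since $A_k\ne V$, the vector $\beta$ differs from $\pm\theta$ and $\pm\theta'$. It also differs from $\pm\beta'$, because $\beta'=-\beta$ would reverse the signs of the reported slopes. If $h\equiv0$, Lemma~\ref{l:pole} gives $\ell+c=0$. Then $\lambda$ is $-c$ times column $0$ of $H_{A_k}(\theta)$, and $\lambda_0=0$ forces $c=0$ and $\lambda=0$.

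The studies are perturbed separately, so the full derivative has rank $K+N>K+p$. The dimension and Fubini argument of Step 2 now applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mom}]
We seek $dF'=(1+f)dF$ with $f$ a polynomial. Preserving the mass, the moments, and every $\gamma_A(\theta^A)$ and $H_A(\theta^A)$ for $A\in\mathcal A$ imposes homogeneous linear equations on $f$. We add the equations
\[
\int\mu(x^T\beta')xf\,dF=\gamma_V(\beta)-\gamma_V(\beta').
\]
The equations for $A=\{0\}$ follow from preservation of mass. After they and any repetitions are removed, the integrands are independent at $\beta'=\beta$, by Lemma~\ref{l:pole}. By (\ref{e:onto}), the system is invertible on some finite-dimensional space of polynomials. It remains invertible for nearby $\beta'$, and its solution tends to zero as $\beta'\to\beta$. Hence $1+f>0$ on the support, and (\ref{e:mom}) gives the conclusion.
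\end{proof}

\subsection{Correctness of the Algorithms in Section~\ref{s:alg}}\label{s:algproof}
A stopping set contained in $D$ cannot meet a model removed by rule (i). When that rule no longer applies, $D$ is empty or is a stopping set. It therefore equals $\Dall$.

Next, let $D^*\subseteq D$ be a matchable stopping set, and let $I$ be as in rule (ii). Suppose $I^*=I\cap E_{D^*}$ is nonempty. Matchability gives $|I^*|\le|A(I)\cap D^*|$. Minimality of $I$ gives $|I\setminus I^*|\le|(A(I)\cap D)\setminus D^*|$. Adding these inequalities contradicts the choice of $I$, so $D^*$ survives the deletion. When neither rule applies, Hall's theorem shows that $D$ is empty or is a matchable stopping set. It therefore equals $\Dgen$.

There are at most $d$ deletions. A minimal $I$ is found by dropping reports one at a time and testing for a matching. An index belongs to $\Dloc$ exactly when deleting it leaves the maximum matching size unchanged.

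Finally, $\rho(E)$ is a rank and can be computed greedily from a test of Theorem~\ref{t:lin}(c). Within one population, put $N_e=A_e\sqcup(V\setminus U_e)$, a subset of two disjoint copies of $V$. Then $|\bigcup_{e\in I}N_e|=w(I)+d$. By Hall's theorem, the inequalities in (c) hold exactly when, for each $e$, the family with $d$ extra copies of $N_e$ has distinct representatives. With several populations, we apply this test to each population. We also test whether the sets $V\setminus U_e$ have distinct representatives, which supplies the inequalities for mixed sets.\qed

\subsection{Proof of Theorem~\ref{t:est}}
The covariates are bounded, so the empirical versions of $\gamma_A$ and $H_A$ converge uniformly on compact sets. By strict convexity and the inverse function theorem, $t_E(\cdot,F_n)$ and its Jacobian converge uniformly on $\mathcal B$. Identification and compactness then give consistency.

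Expanding (\ref{e:mom}) at $\beta^*$ gives
\[
t_E(\beta^*,F_n)-t_E(\beta^*,F)=\int\psi\,dF_n+o_p(n^{-1/2}).
\]
Hence $Z_n=n^{1/2}\{\hat t-t_E(\beta^*,F_n)\}$ converges to $N(0,\Omega)$. The first-order condition yields
\[
n^{1/2}(\hat\beta-\beta^*)=(J^T\Omega^{-1}J)^{-1}J^T\Omega^{-1}Z_n+o_p(1).
\]
Up to $o_p(1)$, $nQ(\hat\beta)$ is the squared distance of $\Omega^{-1/2}Z_n$ from the column space of $\Omega^{-1/2}J$. This proves both limits.

For the bound, write $\psi=\Gamma\chi$, where $\chi$ is bounded and has mean zero and identity covariance. Then $\Delta=\Gamma\Gamma^T$. In the submodel $dF_\zeta=(1+\zeta^T\chi)dF$, the derivative of $t_E$ in $\zeta$ at zero is $\Gamma$. The joint experiment for $(\beta,\zeta)$ is locally asymptotically normal, with information
\[
\begin{pmatrix}J^T\Lambda^{-1}J&J^T\Lambda^{-1}\Gamma\\ \Gamma^T\Lambda^{-1}J&\mathrm{Id}+\Gamma^T\Lambda^{-1}\Gamma\end{pmatrix}.
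\]
By the Woodbury identity, the Schur complement for $\beta$ is $J^T(\Lambda+\Gamma\Gamma^T)^{-1}J=J^T\Omega^{-1}J$. The convolution theorem (van der Vaart, 1998) bounds the asymptotic covariance of every regular estimator below by the inverse of this matrix.\qed

\end{document}
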